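\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Cycle lengths modulo five in graphs of minimum degree four and five}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a $2$-connected graph of minimum degree at least four has cycles of all lengths modulo five, unless it has at most six vertices or is bipartite with a side of at most five vertices.
This yields the missing case $k=5$ of a theorem of Luo, Ma and Zhao, and with it a computer-free proof of the last case of Dean's conjecture.
\end{abstract}

\section{Introduction}

Dean \cite{Dean} conjectured that for every $k\geq3$, a graph of minimum degree at least $k$ has a cycle of length divisible by $k$.
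The cases $k=3$ and $k=4$ were proved in \cite{CS} and \cite{DLS}, and the conjecture for $k$-connected graphs was proved by Gao, Huo, Liu and Ma \cite{GHLM}.
Luo, Ma and Zhao \cite{LMZ} settled all $k\geq6$ through the following stronger result.
Let $\mathcal E_k$ consist of $K_{k+1}$ and the graphs obtained from $K_{k,n}$, $n\geq k$, by adding at most one vertex, joined to at least two vertices in a side of size $k$.

\begin{theo}[\cite{LMZ}]\label{old}
Let $k\geq6$. A graph of minimum degree at least $k$ has a cycle of length $r$ modulo $k$ for every even $r$, unless all its end-blocks belong to $\mathcal E_k$.
\end{theo}

The modulus five was left in \cite{LMZ} for later work.
For this modulus, cycles of all residues are known to exist in graphs of minimum degree six \cite{GHLM}, in non-complete $6$-critical graphs \cite{Huo}, and in $2$-connected graphs of minimum degree five other than $K_6$ and $K_{5,n}$.
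The last result is due to Bai, Grzesik, Li and Prorok \cite{BGLP}; see also \cite{LZ}.
For the residue zero, Botsford has announced a computer-assisted proof of the case $k=5$ of Dean's conjecture (see \cite{MW26}). We have not checked that proof and do not use it.

We show that degree five is more than is needed. Degree four already gives every residue, apart from the obvious exceptions.

\begin{theo}\label{four}
Let $G$ be a $2$-connected graph of minimum degree at least four.
Then $G$ has cycles of all lengths modulo five, unless $G$ has at most six vertices or is bipartite with a side of at most five vertices.
\end{theo}

The exceptional graphs have no cycle of length $2$ modulo $5$, so this is a characterization.
The spare unit of degree lets us delete a cut-vertex, and so extend Theorem~\ref{old} to $k=5$.

\begin{theo}\label{five}
A graph of minimum degree at least five has cycles of all lengths modulo five, unless all its end-blocks belong to $\mathcal E_5$.
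In every case it has cycles of lengths $0,1,3$ and $4$ modulo five.
\end{theo}

Our starting point is the method of \emph{opposite pairs} of Huo \cite{Huo}, who treated the modulus four under the degree condition of Theorem~\ref{four}.
Two subgraphs, each offering several path lengths, are linked by two disjoint paths. If a residue is missing, the presence of one subgraph forces the blocks outside it to be very simple.
Modulo four, the subgraphs are an odd and an even cycle.
Modulo five parity is of no use, and our key lemmas describe the blocks that offer few residues.
We also use core subgraphs as in \cite{Fan,LM,GHLM}, smallest theta graphs as in \cite{GHLM}, and triangulated polygons as in \cite{LMZ}.
The digraph in Lemma~\ref{narrow} is modelled on the recoloring digraph used, for example, in \cite{MW}.

Section~\ref{notation} fixes the notation and Section~\ref{key} contains the key lemmas.
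Theorems~\ref{four} and~\ref{five} are proved in Sections~\ref{secfour} and~\ref{secfive}, respectively.

\section{Notation}\label{notation}

Graphs are finite and simple, and subgraphs need not be induced.
A graph is \emph{full} if it has cycles of all lengths modulo five.
Let $L_H(u,v)\subseteq\Z_5$ be the set of residues of the lengths of $u$--$v$ paths in $H$.
We say that $u,v$ \emph{admit} $A$ in $H$ if $A\subseteq L_H(u,v)$, reading integers modulo five.
An \emph{ear} of a subgraph $K$ is a path of length at least two that meets $K$ exactly in its two ends.
For a subgraph $D$, the set $N(D)$ consists of the vertices outside $D$ with a neighbor in $D$.
A \emph{theta graph} is the union of three internally disjoint paths with the same ends.

For $d\in\{1,2\}$, a \emph{$d$-pair} is a set $\{c,c+d\}\subseteq\Z_5$ and a \emph{$d$-triple} is a set $\{c,c+d,c+2d\}\subseteq\Z_5$.
Every two-element set is a $d$-pair for exactly one $d$, and the $d$-triples are the complements of the $d$-pairs.
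Two distinct $d$-triples meet in a subset of a $d$-pair.
The sum of two three-element sets is $\Z_5$.

An \emph{end-block} is a block containing at most one cut-vertex.
Let $H$ be a connected graph with a root $y$.
For a block $B$, let $y_B$ be the vertex of $B$ nearest to $y$.
We call $B$ \emph{terminal} if $B-y_B$ contains no cut-vertex of $H$. A terminal block always exists.

In $K_{2,n}$, the vertices of the side of size two are \emph{poles} and the others are \emph{middle vertices}.
The triangle is \emph{$1$-basic}, and the graphs $K_{2,n}$ with $n\geq2$ are \emph{$2$-basic}.
A \emph{$d$-cactus} is a connected graph whose $2$-connected blocks are all $d$-basic.
It has a vertex of degree at most two, its cycles have length $d+2$, and its connected subgraphs are $d$-cacti.

Let $M_1$ and $M_2$ be obtained from $K_4$ and $K_{3,3}$, respectively, by deleting an edge.
In $M_1$, a vertex of degree two and either of its neighbors admit $\{1,2,3\}$.
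In $M_2$, adjacent vertices admit $\{1,3,5\}$, vertices on the same side admit $\{2,4\}$, and the ends of the deleted edge admit $\{3,5\}$.

\section{Key lemmas}\label{key}

Fix $d\in\{1,2\}$, and let $H$ be a connected graph with root $y$.
A vertex $v\neq y$ is \emph{thin} if $L_H(v,y)$ lies in a $d$-pair, and \emph{narrow} if $L_H(v,y)$ lies in a $d$-triple.
These properties pass to connected subgraphs containing $v$ and $y$. They also pass to $(B,y_B)$ when $B$ is a block and $v\in V(B)-\{y_B\}$.

An \emph{obstacle} is a pair $(J,y')$, where $J\subseteq H$ is a copy of $M_d$, the vertex $y'$ has degree two in $J$, and $y\notin V(J)-\{y'\}$.
The two neighbors of $y'$ in $J$ are its \emph{front vertices}.
The obstacle is \emph{strong} if both front vertices have degree three in $H$ and are not thin.
An obstacle of $(B,y_B)$ is an obstacle of $(H,y)$, because $y\in V(B)$ implies $y=y_B$.

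\begin{lem}\label{transfer}
Let $Z\subseteq V(H)-\{y\}$ meet every component of $H-c$ not containing $y$, for every vertex $c$.
Let $B$ be a $2$-connected block, and call a vertex of $B-y_B$ \emph{exposed} if it lies in $Z$ or has a neighbor outside $B$.
Then an exposed vertex exists.
If all vertices of $Z$ are thin (narrow) in $(H,y)$, then all exposed vertices are thin (narrow) in $(B,y_B)$.
\end{lem}

\begin{proof}
If no vertex of $B-y_B$ has a neighbor outside $B$, then $B-y_B$ is a component of $H-y_B$ and meets $Z$. So an exposed vertex exists.

Fix a shortest path $Q$ from $y_B$ to $y$, and let $v$ be exposed.
A neighbor of $v$ outside $B$ lies in a component of $H-v$ disjoint from $B\cup Q$.
So there is a path $P$, possibly trivial, from $Z$ to $v$ that meets $B\cup Q$ only in $v$.
Adding $P$ and $Q$ to the $v$--$y_B$ paths of $B$ proves the last assertion.
\end{proof}

If $W$ is $2$-connected and $u\neq y$, then Lemma~\ref{transfer} applies to $H=W-u$ and $Z=N_W(u)-\{y\}$.
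If $u$ is thin (narrow) in $W$, then the vertices of $Z$ are thin (narrow) in $W-u$.

\begin{lem}\label{apex}
Let $W$ be a $2$-connected graph with root $y$ in which all other vertices have degree at least three.
If $u$ is narrow and some terminal block $B$ of $W-u$ is $d$-basic, then $W$ has a strong obstacle.
\end{lem}

\begin{proof}
Put $b=y_B$ and $B'=W[V(B)\cup\{u\}]$.
Every vertex other than $b$ of degree two in $B$ is adjacent to $u$ and has degree three in $W$.
Extending paths from $b$ to $y$ shows that $L_{B'}(u,b)$ lies in a $d$-triple, and that a vertex $v$ with $|L_{B'}(v,b)|\geq3$ is not thin in $W$.

If $d=1$, take the copy of $M_1$ formed by $B$ and $u$, with $y'=b$.
Now let $B=K_{2,n}$. We have $n\geq3$, since otherwise $u,b$ admit $\{2,3,4\}$, which is not a $2$-triple.
\begin{itemize}
\item Suppose that $b$ is a pole. Take the $K_{3,3}$ formed by the poles, $u$ and three middle vertices, and delete an edge at $y'=b$. The front vertices admit $\{1,3,5\}$ with $b$.
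\item Suppose that $b$ is a middle vertex and $n\geq4$. Take such a $K_{3,3}$ avoiding $b$, and delete an edge at a pole $y'$. The front vertices admit $\{2,4,6\}$ with $b$.
\item Suppose that $b$ is a middle vertex and $n=3$. Take the $M_2$ formed by $B$ and $u$, with $y'=b$. The front vertices are the poles, and they admit $\{1,3,5\}$ with $b$. Neither is adjacent to $u$, since otherwise $u,b$ admit $\{2,3,4,5\}$. So both have degree three.\qedhere
\end{itemize}
\end{proof}

\begin{lem}\label{thin}
Let $W$ be a $2$-connected graph with root $y$.
Suppose that $W$ has a thin vertex and that every vertex of degree two other than $y$ is thin.
Then $W$ is $d$-basic or has a strong obstacle.
\end{lem}

\begin{proof}
We use induction on $|V(W)|$, and assume that $W$ has no strong obstacle.

First, \emph{$W-u$ is a $d$-cactus for every thin vertex $u$}.
Indeed, by Lemma~\ref{transfer} each $2$-connected block $B$ of $W-u$, rooted at $y_B$, satisfies the hypotheses.
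The front vertices of a strong obstacle of $B$ would not be exposed, so they would have degree three in $W$ and the obstacle would be strong in $W$.
Hence $B$ is $d$-basic.

If all vertices other than $y$ have degree at least three, then a terminal block of $W-u$ is not an edge, and Lemma~\ref{apex} gives a contradiction.
So we may choose $u\neq y$ of degree two.
If $W$ is a cycle of length $m$, thinness gives $m-2i\in\{0,\pm d\}$ modulo five for $1\leq i<m$. This forces $m=d+2$, so $W$ is $d$-basic.

Otherwise $W-u$ is a chain of blocks joining the two neighbors of $u$, and at least one of them is $d$-basic.
Each such block $B$ has exactly two vertices $p,q$ with neighbors outside $B$, and they are joined by an ear $P$ of $B$ through $u$.

Suppose that some such $B$ has a vertex $a\notin\{p,q,y\}$ of degree two.
Then $a$ is thin, so all cycles of $W-a$ have length $d+2$. Note that $B-a$ contains a $p$--$q$ path.
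If $d=1$, then $P=puq$, $W=M_1$ and $y\in\{p,q\}$, so $a$ is not thin, a contradiction.
Hence $B=K_{2,n}$ and $P$ has length two or three.
\begin{itemize}
\item Let $P$ have length two. Then $W=B\cup P$, and every $p$--$q$ path in $B-a$ has length two.
If $\{p,q\}$ is a side of $B$, then $W=K_{2,n+1}$, as required.
Otherwise $p,q,a$ are middle vertices, $n=3$ and $W=M_2$. Then $y$ is adjacent to $a$ or $u$, and that vertex is not thin, a contradiction.
\item Let $P$ have length three. Then the edge $pq$ is the only $p$--$q$ path in $B-a$, so $n=2$.
The one remaining block of the chain is an edge, as otherwise $W-a$ has a $6$-cycle.
So $W$ is a hexagon with a long chord. One neighbor of $y$ on the hexagon has degree two and admits $\{1,3,5\}$ with $y$, a contradiction.
\end{itemize}

Finally, suppose that there is no such $a$.
A basic graph has at least three vertices of degree two, so these are exactly $p,q,y$.
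Thus $B$ is unique, it is a triangle or $K_{2,3}$, and $W=B\cup P$.
Moreover $L_B(p,y)=L_B(q,y)$ is a $d$-pair $A$.
If $P$ has length $m$, then its $i$th internal vertex admits $(A+i)\cup(A+m-i)$ with $y$.
So $2i\equiv m$ for all $1\leq i<m$, and $m=2$.
Now $(W,y)$ is itself a strong obstacle, a contradiction.
\end{proof}

\begin{lem}\label{narrow}
Let $W$ be a $2$-connected graph with root $y$ in which all other vertices have degree at least three.
Suppose that $W$ has a narrow vertex and that every vertex of degree three other than $y$ is narrow.
Then $W$ has an obstacle.
\end{lem}

\begin{proof}
We use induction on $|V(W)|$.
Fix a $d$-triple $R$, and for each narrow vertex $v$ choose $f(v)\in\Z_5$ with $f(v)+L_W(v,y)\subseteq R$.
Draw an arc from $u$ to $v$ whenever $u,v$ are adjacent narrow vertices and $f(v)=f(u)+1$.

Suppose that there is a directed cycle $v_0v_1\ldots$; its length is a multiple of five.
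We may assume that a path from $y$, of length $\ell$ say, meets it only in $v_0$.
Going from $v_i$ back to $v_0$ and then to $y$ gives $f(v_0)+2i+\ell\in R$ for $0\leq i\leq4$, which is impossible.
So some narrow vertex $u$ has no outgoing arc.

Let $B$ be a terminal block of $W-u$. It is $2$-connected.
By Lemma~\ref{transfer}, $(B,y_B)$ has a narrow vertex and all its non-root vertices of degree three are narrow.
If no vertex of $B-y_B$ has degree two in $B$, we apply induction.
Otherwise, each such vertex $v$ is adjacent to $u$ and has degree three in $W$. Therefore
\[
L_{W-u}(v,y)\subseteq (R-f(v))\cap(R-f(u)-1).
\]
These two $d$-triples are distinct by the choice of $u$, so $v$ is thin in $(B,y_B)$.
By Lemma~\ref{thin}, $B$ has an obstacle or is $d$-basic. In the second case Lemma~\ref{apex} applies.
\end{proof}

\section{Graphs of minimum degree four}\label{secfour}

We need two known results.

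\begin{theo}[\cite{GHLM}, Theorem 3.1]\label{paths}
Let $x,y$ be distinct vertices of a graph $H$ such that $H+xy$ is $2$-connected and all other vertices have degree at least $k+1$.
Then $H$ has $k$ paths from $x$ to $y$ whose lengths are at least two and form an arithmetic progression with difference one or two.
\end{theo}

\begin{lem}[\cite{LMZ}, Proposition 3.2]\label{polygon}
In a triangulated $t$-gon, two vertices at distance $j\geq1$ on the boundary are joined by paths of all lengths from $j$ to $t-j$.
\end{lem}

For the rest of this section, $G$ is a counterexample to Theorem~\ref{four} with no cycle of length $r$ modulo five.
It is $3$-connected, since Theorem~\ref{paths} would give three residues on each side of a $2$-cut.
The next lemma is our version of the opposite pair argument.

\begin{lem}\label{core}
Let $K\subseteq G$, and let $Y\subsetneq V(K)$ have one or two vertices.
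Let $D$ be a component of $G-V(K)$ adjacent to $Y$, no vertex of which has two neighbors in $Y$.
Form $D^+$ from $D$ by adding a root $y$ joined to the vertices with a neighbor in $Y$.
For $x\in N(D)-Y$ put $L(x)=\bigcap_{w\in Y}L_K(x,w)$.
\begin{enumerate}
\item[(i)] If $L(x)$ contains a $d$-triple ($d$-pair), then the neighbors of $x$ in $D$ are thin (narrow) in $D^+$.
\item[(ii)] If every $L(x)$ contains a $d$-triple, then $D^+$ and $D$ are $d$-cacti.
\item[(iii)] If every $L(x)$ contains a $d$-pair and every vertex of $D$ has at most one neighbor in $K$, then $D^+$ has an obstacle.
\end{enumerate}
\end{lem}

\begin{proof}
If $v\in V(D)$ is adjacent to $x$, then $r\notin L_{D^+}(v,y)+1+L(x)$. This gives (i).
Since $G$ is $3$-connected, Lemma~\ref{transfer} applies to $D^+$ and the set $Z$ of vertices of $D$ with a neighbor in $V(K)-Y$.
In a $2$-connected block, every non-root vertex of degree at most three is exposed.
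Now (ii) follows from Lemma~\ref{thin} applied to each such block, and (iii) from Lemma~\ref{narrow} applied to a terminal block.
\end{proof}

\subsection{$G$ contains no $M_1$}

Suppose otherwise. Then $G$ has cycles of lengths three and four. We use the following observation.

\begin{quote}
$(*)$ Let a component $D$ of $G-V(K)$ be a $1$-cactus. Suppose that any two vertices of $X\subseteq V(K)$ admit $\{2,3\}$ in $K$, and that each vertex of $D$ with at least two neighbors in $K$ has them all in $X$. Then $D$ is a single vertex or has two leaves. In particular, some vertex of $D$ has three neighbors in $X$.
\end{quote}
Indeed, a triangular end-block would give ears of lengths three and four with ends in $X$, and hence cycles of lengths $5,6,7$.

Suppose that $G$ contains a triangulated hexagon $K$, so that $r=2$. Let $D$ be a component of $G-V(K)$.
By Lemma~\ref{polygon}, $N(D)$ contains no two consecutive boundary vertices.
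So it consists of three alternate vertices, any two of which admit $\{2,3,4\}$.
Apply Lemma~\ref{core}(ii) with $Y$ consisting of one of them.
Since $D$ is not a single vertex, $(*)$ gives two leaves, both adjacent to all of $N(D)$.
All cycles of $D^+$ are triangles, so these leaves are adjacent. This gives an ear of length three and a $7$-cycle, a contradiction.

Suppose that $G$ contains a triangulated pentagon $K$.
Any two of its vertices admit $\{1,2,3\}$ or $\{2,3,4\}$.
By Lemma~\ref{core}(ii) and $(*)$, some outside vertex has three neighbors in $K$. Two of them are consecutive, which gives a triangulated hexagon.

So $G$ has no triangulated pentagon.
Let $ab$ be an edge whose set $X$ of common neighbors has size at least two, and let $K=G[\{a,b\}\cup X]$.
Every outside vertex with at least two neighbors in $K$ has them all in $X$.
If $|X|=2$, then Lemma~\ref{core}(ii) with $Y=\{a,b\}$ contradicts $(*)$.
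So $|X|\geq3$, and $X$ is independent.
Each vertex of $X$ admits $\{1,2,3\}$ with $a$ and $b$, and $\{2,3,4\}$ with the other vertices of $X$.
Thus every component $D$ adjacent to $X$ is a $1$-cactus.
A vertex of degree at most two in $D$ gives cycles of lengths five and six, so $r=2$.
Hence no ear of length $3$, $4$ or $5$ has both ends in $X$, and vertices of degree at most two in $D$ are at distance at least four in $D$.

Suppose that $|V(D)|\geq2$, and let $v_0v_1\ldots$ be a longest path in $D$.
Ends of longest paths have degree at most two in $D$, so $v_1$ and $v_2$ have degree at least three.
It follows that $v_0v_2$ is not an edge and that $v_1$ has no neighbor in $D$ off the path.
So $v_1v_3$ is an edge, and $v_2$ has a neighbor $w\in V(D)$ off the path.
But $wv_2v_1v_3\ldots$ is a longest path and $w$ is within distance three of $v_0$, a contradiction.

So all components adjacent to $X$ are single vertices.
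A vertex $x\in X$ is adjacent to two of them, say $v,v'$, and we obtain a $7$-cycle $x'vxv'x''abx'$ with $x',x''\in X$. This contradiction shows that $G$ contains no $M_1$.

\subsection{$G$ contains no $M_2$}

Suppose otherwise. Then $G$ has cycles of lengths four and six.
Let $K\subseteq G$ and let $D$ be a component of $G-V(K)$. As $G$ is not full, the following hold.
\begin{enumerate}
\item[(O1)] Two vertices admitting $\{2,4,6\}$ in $K$ are not joined by an ear of length six. If $G$ has an $8$-cycle, they are not joined by an ear of length three either.
\item[(O2)] The ends of an edge of a copy of $M_2$ have no common neighbor outside that copy.
\item[(O3)] If $x,x',x''\in N(D)$ are distinct and $x,x'$ have a common neighbor in $D$, then $L_K(x'',x)\cup L_K(x'',x')\neq\Z_5$.
\end{enumerate}
When $K$ is bipartite, we say that a vertex of $D$ is \emph{attached} to a side of $K$ if it has a neighbor there.

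\begin{claim}\label{endblock}
Let $K$ be bipartite, let no vertex of $D$ be attached to both sides, and let $G$ have an $8$-cycle.
Suppose that each neighbor in $K$ of a vertex of degree two in $D$ admits $\{2,4,6\}$ with every other vertex of its side.
Suppose also that any two vertices of degree two in $D$ attached to different sides have neighbors admitting $\{3,5,7\}$ in $K$.
Then no end-block of $D$ is $2$-basic.
\end{claim}

\begin{proof}
By (O1), no path of length one or four in $D$ joins a vertex of degree two to a vertex attached to the same side.
Let $K_{2,n}$ be an end-block.
If $n\geq3$, any two middle vertices are joined by a path of length four.
So $n=3$ and two non-cut middle vertices are attached to different sides.
A non-cut pole is then attached to the same side as one of them, a contradiction.
If $n=2$, two adjacent non-cut vertices are attached to different sides. They give an ear of length five and cycles of lengths $10$ and $12$, so $G$ is full.
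\end{proof}

Label $M_2$ so that its sides are $\{s_1,s_2,s_3\}$ and $\{t_1,t_2,t_3\}$ and the missing edge is $s_3t_3$.
Let $\Gamma$ be obtained by adding an ear $s_1t_4s_4t_1$.

\begin{claim}\label{gamma}
$G$ contains no $\Gamma$.
\end{claim}

\begin{proof}
Let $K=\Gamma\subseteq G$ have sides $S$ and $T$.
Vertices on the same side admit $\{2,4,6\}$, and vertices on different sides admit $\{1,3,5\}$ or $\{3,5,7\}$.
For pairs containing $s_4$ or $t_4$, this follows by entering $M_2$ at $s_1$ or $t_1$.
For the other pairs, up to the symmetry $s_i\leftrightarrow t_i$, the paths not supplied by $M_2$ are
\[
s_1t_4s_4t_1s_3t_2s_2,\qquad s_1t_4s_4t_1s_2t_2s_3,\qquad s_2t_2s_1t_4s_4t_1s_3,\qquad s_3t_2s_2t_1s_4t_4s_1t_3.
\]
Also $C=s_1t_4s_4t_1s_3t_2s_2t_3s_1$ is an $8$-cycle. So $r\in\{0,2\}$, and consecutive vertices of $C$ admit $\{1,3,5,7\}$.
It follows that $S$ and $T$ are independent and that no outside vertex is attached to both.

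Write $C=a_1b_1\ldots a_4b_4a_1$ with $a_i\in S$.
Suppose that disjoint ears of lengths $\ell$ and $\ell'$ join $a_i$ to $a_j$ and $b_i$ to $b_j$.
Exchanging the edges $a_ib_i,a_jb_j$ for these ears gives a cycle of length $6+\ell+\ell'$. We call this a \emph{switch}.

Let $D$ be a component of $G-V(K)$ with at least two vertices.
Lemma~\ref{core}(ii) applies with $Y$ any single vertex of $N(D)$.
So $D$ is a $2$-cactus, and two vertices of $D$ with a common neighbor in $K$ are at distance two in $D$.
Any two vertices of $S$ and two vertices of $T$ include a consecutive pair of $C$. Hence Claim~\ref{endblock} shows that all end-blocks of $D$ are edges.
A leaf has at least three neighbors in one side, so leaves attached to the same side have the same neighbor in $D$.
If all leaves are attached to one side, then $D$ is a star with at least two leaves, and by (O1) its center is not attached to that side.

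Suppose instead that leaves $v$ and $v'$ are attached to $T$ and $S$, respectively. We show that $D$ is the edge $vv'$.
A switch gives a $10$-cycle, so $r=2$.
Every path in $D$ from $v'$ to a vertex attached to $T$ extends to an ear between consecutive vertices of $C$, and so has length $1$ modulo $5$.
If $D\neq vv'$, then deleting the leaves of $D$ leaves a chain of blocks from the neighbor $p$ of $v$ to the neighbor $p'$ of $v'$, with $p,p'$ at distance at least four.
This chain contains a vertex $w\notin\{p,p'\}$ of degree two in $D$. By symmetry, let $w$ be attached to $T$.
Then $w$ and $v$ have a common neighbor in $K$, so $w$ is adjacent to $p$.
A $v'$--$w$ path in $D-p$ and its extension by $wpv$ cannot both have length $1$ modulo $5$. So $D=vv'$.

Thus every component is a single vertex, an edge or a star as described, and $G$ is bipartite.
Both its sides have at least six vertices. We finish by finding cycles of lengths $10$ and $12$.
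\begin{itemize}
\item Suppose that there is a star, say with center $p$ and leaves $v,v'$ attached to $T$.
The path $vpv'$ can replace $a_i$ in $C$ for at least two values of $i$, which gives a $10$-cycle.
The side of $G$ containing $T\cup\{p\}$ has a further vertex $u$.
If $u$ is the center of another such star, two replacements give a $12$-cycle.
Otherwise $u$ has at least three neighbors in $S$. Choose $i\neq j$ such that $vb_i,ua_i,v'b_j,ua_j$ are edges. A switch gives a $12$-cycle.
\item Suppose that there is no star.
An edge component gives an ear of length three replacing any one of at least four edges of $C$.
Two single-vertex components attached to different sides can be switched into any cycle that avoids them and uses at least three edges of $C$, since two of these edges are traversed in the same direction between $S$ and $T$.
Each operation adds two to the length.
As both sides of $G$ have two vertices outside $K$, we can perform two operations in succession, using edge components first.\qedhere
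\end{itemize}
\end{proof}

A \emph{frame} consists of a set $S$ of three vertices and two vertices $t_1,t_2$ adjacent to all of $S$.
For a frame, let $T$ be the set of all vertices with at least two neighbors in $S$, and put $T'=T-\{t_1,t_2\}$.
Since $G$ has no $M_1$, the set $S$ is independent and $t_1,t_2$ have no neighbors in $T$.

\begin{claim}\label{twin}
In a frame with $|T|\geq4$, the vertices $t_1,t_2$ have a common neighbor outside $S$.
\end{claim}

\begin{proof}
Suppose not, and let $K$ be the bipartite graph between $S$ and $T$.
Each $t_i$, $i=1,2$, admits $\{1,3,5\}$ with each vertex of $S$.
Every pair in $T$ other than $\{t_1,t_2\}$ admits $\{2,4,6\}$.
For a pair in $T'$, use $t_1,t_2$ as internal vertices.
For $t_1$ and $t\in T'$, take a path $st's't_2s''$ with $t'\in T'-\{t\}$. Since $t$ is adjacent to one of its ends, we get length six, and the shorter lengths are clear.

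Let $w$ be a neighbor of $t_1$ outside $K$, and let $D$ be its component.
By Lemma~\ref{core}(ii) with $Y=\{t_1,t_2\}$, $D$ is a $2$-cactus.
By (O2) and (O3), no vertex of $D$ is attached to both sides.
No $v\in V(D)$ is adjacent to both $t_i\in Y$ and $t\in T'$. Otherwise take $t'\in T'-\{t\}$ and a common neighbor $s\in S$ of $t,t'$; the ear $stvt_i$ extends a copy of $M_2$ on $S\cup\{t_1,t_2,t'\}$ to $\Gamma$.

Let $A$ be the set of vertices of degree at most two in $D$.
Their neighbors in $K$ all lie in $T'$. So $w\notin A$, and $G$ has an $8$-cycle.
By (O1), no path of length one or four in $D$ has both ends in $A$.
Hence all end-blocks of $D$ are edges, and $D$ has at least two leaves.

Let $Q$ be a path in $D$ from $w$ to some $v\in A$, and let $v'\neq v$ be a leaf. Then $v'$ is not on $Q$.
Choose distinct $t,t',t^*\in T'$ with $t,t'$ adjacent to $v'$ and $t^*$ adjacent to $v$.
There is a path $t_1st_2s'tv't's''t^*$ with $S=\{s,s',s''\}$, as we see by choosing $s''$ first and then $s'$.
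So $Q$ lies in cycles of lengths $|E(Q)|+2+j$ for $j=2,4,6,8$. Therefore
\begin{equation}\label{depth}
\text{every path in $D$ from $w$ to a vertex of $A$ has length $r-2$ modulo $5$.}
\end{equation}
Root $D$ at $w$. A $2$-basic block $B$ has a vertex of degree two in $B$ joined to $w_B$ by paths whose lengths differ by two.
This vertex lies in $A$, or is a cut-vertex from which a path leads away from $B$ to a leaf. Both contradict \eqref{depth}, so $D$ is a tree.

Let $v$ be a deepest leaf. By (O1) its parent is not $w$.
By \eqref{depth}, the vertices one or two levels above $v$ have degree at least three in $D$.
So the grandparent of $v$ has another child, which has a child of its own. This is a leaf at distance four from $v$, a contradiction.
\end{proof}

\begin{claim}\label{closed}
Every frame has $|T|\leq3$. Hence no vertex outside a copy of $M_2$ has two neighbors in one of its sides.
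\end{claim}

\begin{proof}
Suppose that $t_3,t_4\in T'$, and let $s_4$ be given by Claim~\ref{twin}.
If we could label $S$ so that $t_3$ is adjacent to $s_1,s_2$ and $t_4$ to $s_2,s_3$, then the ear $s_2t_4s_3t_1$ would extend the $M_2$ on $\{s_1,s_2,s_4,t_1,t_2,t_3\}$ to $\Gamma$.
So $t_3,t_4$ have the same two neighbors $s_1,s_2$ in $S$.

Let $S^*$ be the set of common neighbors of $t_1,t_2$ other than $s_1,s_2$, and let $T^*$ be the set of common neighbors of $s_1,s_2$ other than $t_1,t_2$.
Both have at least two vertices.
Let $K$ be the graph induced by $\{s_1,s_2,t_1,t_2\}\cup S^*\cup T^*$.
It is bipartite because $G$ has no $M_1$, and it has no edge between $S^*$ and $T^*$ because $G$ has no $\Gamma$.
A vertex of $T^*$ admits $\{1,3,5\}$ with $s_1$ and $s_2$, admits $\{2,4,6\}$ with the other vertices of its side, and admits $\{3,5,7\}$ with the vertices of $S^*$. The symmetric statement holds for $S^*$.

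Let $D$ be a component of $G-V(K)$ adjacent to $t_3$. It is a $2$-cactus by Lemma~\ref{core}(ii).
By (O2), (O3) and $|N(D)|\geq3$, no vertex of $D$ is attached to both sides.
By Claim~\ref{gamma}, a vertex of $D$ with at least two neighbors in $K$ has them all in $S^*$ or all in $T^*$. In particular, $G$ has an $8$-cycle.
By Claim~\ref{endblock}, some $v$ has degree at most one in $D$. By symmetry, let it have three neighbors $t,t',t''\in T^*$.

Apply Claim~\ref{twin} to the frame formed by $\{s_1,s_2,v\}$ and $t,t'$. It gives a further common neighbor $v'$ of $t,t'$.
The ear $s_1t''vt$ extends the $M_2$ on $\{s_1,s_2,v',t,t',t_1\}$ to $\Gamma$, a contradiction.
\end{proof}

Now let $K$ be a copy of $M_2$, labelled as before, with sides $S$ and $T$. Put $Y=\{t_1,t_2\}$, and let $D$ be a component of $G-V(K)$ adjacent to $t_1$.
By Claim~\ref{closed}, (O2) and (O3), every vertex of $D$ has at most one neighbor in $K$.

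Suppose that $D$ is adjacent to $S$, and let $W$ be a terminal block of $D^+$.
Its non-root vertices have degree at least three in $W$, and those of degree three are adjacent to $S$ or to $t_3$.
Some vertex of $W-y_W$ is adjacent to $S$: either $y_W=y$ and $W=D^+$, or this follows because $\{y_W,t_3\}$ is not a cut of $G$.
The neighbors of $S$ are thin for $d=2$, by Lemma~\ref{core}(i).
So Lemma~\ref{thin} gives a strong obstacle $(J,y')$ of $W$, and both front vertices are adjacent to $t_3$.
If $y'=y$, they have two neighbors in $K$. Otherwise $J\subseteq D$, and $t_3$ has two neighbors in one side of $J$. Both are impossible.

Hence $N(D)=T$. Symmetrically, some component $D'$ has $N(D')=S$.
Apply Theorem~\ref{paths} to $G[V(D)\cup T]$ with $t_2,t_3$ identified. We obtain three paths of distinct residues from $t_1$ to $\{t_2,t_3\}$ through $D$.
Likewise there are three from $s_1$ to $\{s_2,s_3\}$ through $D'$.
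Any path of the first kind and any of the second are completed to a cycle by two edges of $K$. So $G$ is full, a contradiction.

\subsection{$G$ has girth at least five}

If $K$ is a triangle, then every outside vertex has at most one neighbor in $K$. Lemma~\ref{core}(iii), with $d=1$ and $Y$ a single vertex, gives an $M_1$ in $G$. So $G$ is triangle-free.

Suppose that $G$ has a $4$-cycle. Choose distinct $s,s'$ whose set $T$ of common neighbors is as large as possible, and let $K=G[\{s,s'\}\cup T]$.
An outside vertex with two neighbors in $T$ would give an $M_2$ if $|T|\geq3$, and would contradict maximality if $|T|=2$.
So every outside vertex has at most one neighbor in $K$. We apply Lemma~\ref{core}(iii) with $d=2$.
If $|T|\geq3$, let $Y$ be a single vertex of $T$, which admits $\{1,3\}$ or $\{2,4\}$ with every other vertex of $K$. We obtain an $M_2$ in $G$.
If $|T|=2$, let $Y=\{s,s'\}$. We obtain an obstacle $(J,y')$, and $J-y'$ is a $K_{2,3}$ in $G$, contrary to maximality.

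\subsection{The final opposite pair}

\begin{claim}\label{theta}
$G$ has a connected induced subgraph $K$ of maximum degree three that contains a theta graph, such that every outside vertex has at most one neighbor in $K$.
\end{claim}

\begin{proof}
Let $\Theta$ be a theta graph in $G$ with the fewest vertices, and let $J$ be obtained by adding a chord or an ear of length two.
A \emph{thread} of $J$ is a maximal path whose internal vertices have degree two in $J$.
If two threads have the same ends, deleting either leaves a theta graph.
Otherwise $J$ is a subdivision of $K_4$, and deleting any thread leaves a theta graph.
By minimality, each such thread has at most $|V(J)|-|V(\Theta)|$ internal vertices.
Since the girth is at least five, $\Theta$ has no chord, $J$ is a subdivision of $K_4$ with threads of length at most two, and the threads of length one form a matching.

If no such $J$ exists, take $K=\Theta$.
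Otherwise, deleting any vertex of degree two from $J$ leaves a smallest theta graph. There are at least four such vertices, so $J$ is induced.

Suppose that $J$ has branch vertices $a,b,c,e$ and that all threads, except possibly $ab$, have length two. Write $m_{xx'}$ for the midpoint of the thread from $x$ to $x'$.
Suppose that an outside vertex has two neighbors $p,q$ in $J$.
For each midpoint $m\notin\{p,q\}$, the first paragraph applies to $J-m$. So $p,q$ lie inside different paths of this theta graph, and each of its three paths that has length four has $p$ or $q$ in the middle.
If $m_{ce}\notin\{p,q\}$, this gives $\{p,q\}=\{c,e\}$ and a $4$-cycle.
So let $p=m_{ce}$ and, by symmetry, $q\neq m_{ac}$. Then the path $bm_{bc}cpe$ of $J-m_{ac}$ gives a contradiction. Thus we can take $K=J$.

It remains to treat two threads of length one. Then $J=\Pi-\{u,v\}$, where $\Pi$ is the Petersen graph and $uv$ is an edge.
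Let $K_0\subseteq G$ be a copy of the last graph in the list $\Pi-\{u,v\}$, $\Pi-v$, $\Pi-uv$ that occurs in $G$.
An ear of length two must join vertices at distance at least three in $K_0$.
In the first two graphs, such vertices are neighbors of a common deleted vertex, and the ear gives the next graph in the list.
In $\Pi-uv$ they are, up to symmetry, $u$ and either $v$ or a neighbor of $v$. They are joined by a path of length five, so the ear gives a $7$-cycle. As $\Pi-uv$ has cycles of lengths $5,6,8,9$, the graph $G$ would be full.
Finally, the only pair at distance at least four in any of the three graphs is $u,v$ in $\Pi-uv$, so $uv$ is the only possible chord. Take $K=G[V(K_0)]$.
\end{proof}

\begin{claim}\label{three}
Every theta graph in $G$ has two vertices admitting three residues.
\end{claim}

\begin{proof}
Let its paths have lengths $\ell_1,\ell_2,\ell_3$ with $\ell_2,\ell_3\geq3$. Let the second and third paths start with $ua_1a_2$ and $ub_1b_2$.
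Put $\alpha=\ell_2+\ell_3$, $\beta=\ell_1+\ell_3$ and $\gamma=\ell_1+\ell_2$ in $\Z_5$. For $i,j\in\{1,2\}$,
\[
L(a_i,u)\supseteq\{i,\alpha-i,\gamma-i\},\qquad
L(a_i,b_j)\supseteq\{i+j,\ \alpha-i-j,\ \beta+i-j,\ \gamma-i+j\}.
\]
If $\alpha=\beta=\gamma$, take $a_1,b_2$. Otherwise we may assume by symmetry that $\alpha\neq\gamma$.
Then $a_1,u$ or $a_2,u$ will do, unless $\{\alpha,\gamma\}=\{2,4\}$.
If $(\alpha,\gamma)=(2,4)$, then $a_1,b_2$ admit $\{3,4,0\}$. If $(\alpha,\gamma)=(4,2)$, then $a_2,b_2$ admit $\{4,0,2\}$.
\end{proof}

Take $K$ from Claim~\ref{theta} and put $H=G-V(K)$.
Every vertex of $K$ has a neighbor in $H$, and $H$ has minimum degree at least three.
Let $B$ be an end-block of $H$, and let $y$ be its cut-vertex, or any vertex if $B$ is a component.
By Lemma~\ref{thin} and the girth, $(B,y)$ has no thin vertex for either value of $d$. That is,
\[
|L_B(x,y)|\geq3\quad\text{for all }x\in V(B)-\{y\}.
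\]
If a component of $H$ has two end-blocks, link their cut-vertices by a path in $H$, possibly trivial, and link a non-cut vertex of each through $K$. The second link exists because $G$ is $2$-connected.
If $H$ has two $2$-connected components, link them by two disjoint paths.
Otherwise $H$ is $2$-connected, and we link the two vertices of $K$ from Claim~\ref{three} to distinct vertices of $H$ by edges.
In each case two subgraphs contribute three residues each, independently, so $G$ is full.
This contradiction proves Theorem~\ref{four}.\qed

\medskip
The degree four cannot be lowered, even for large $3$-connected non-bipartite graphs. The join of a triangle and a large independent set has minimum degree three and no cycle longer than six.

\section{Graphs of minimum degree five}\label{secfive}

\begin{proof}[Proof of Theorem~\ref{five}]
Every member of $\mathcal E_5$ has cycles of lengths $3,4,5,6$ or of lengths $4,6,8,10$.
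So it suffices to show that an end-block $B$ which is not full belongs to $\mathcal E_5$.
The graph $B$ is $2$-connected, and all its vertices other than some vertex $z$ have degree at least five in $B$.

Suppose that $d_B(z)\geq4$, and apply Theorem~\ref{four} to $B$.
If $B$ has at most six vertices, then $B=K_6$.
Otherwise $B$ is bipartite with a side $S$ of size at most five. Then $|S|=5$, the other side has at least five vertices, and all of them except possibly $z$ are adjacent to all of $S$. If that side has exactly five vertices, then $B=K_{5,5}$. In each case $B\in\mathcal E_5$.

Suppose that $d_B(z)\leq3$, and put $B'=B-z$.
By Theorem~\ref{paths}, no $2$-cut of $B$ contains $z$, so $B'$ is $2$-connected.
It has minimum degree at least four, and at most three vertices of degree four.
If $B'$ has at most six vertices, then it is $K_6$ with at most one edge deleted, and $B$ has cycles of lengths $3,\ldots,7$, a contradiction.
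By Theorem~\ref{four}, $B'$ is therefore bipartite, and the degrees force its sides $S,T$ to satisfy $5=|S|\leq|T|$.
Each vertex of $T$ has at least four neighbors in $S$, and those not adjacent to $z$ have five.

If $z$ has neighbors $s\in S$ and $t\in T$, then three vertices of $T-\{t\}$ are adjacent to all of $S$.
So $B'$ has cycles of lengths $4,6,8$ and $s$--$t$ paths of lengths three and five. Then $B$ is full, a contradiction.
If $N_B(z)\subseteq S$, or if $N_B(z)\subseteq T$ and $|T|=5$, then $B'$ is complete bipartite and $B\in\mathcal E_5$.

Finally, let $N_B(z)\subseteq T$ and $|T|\geq6$.
Choose distinct $t,t',t^*,c_1,c_2,c_3\in T$ with $t,t'\in N_B(z)$ and $c_1,c_2,c_3\notin N_B(z)$.
Choosing $s_1,s_2,s_3,s_5$ greedily, we can label $S$ so that
\[
z\,t\,s_1\,c_1\,s_2\,t^*\,s_3\,c_2\,s_4\,c_3\,s_5\,t'\,z
\]
is a $12$-cycle. Omitting $s_4,c_3$ gives a $10$-cycle, and $S\cup\{c_1,c_2,c_3,t\}$ contains cycles of lengths $4,6,8$.
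So $B$ is full, a contradiction.
\end{proof}

\end{document}
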